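\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nm}{\mathsf{Nm}}
\newcommand{\Main}{\mathsf{Main}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Pa}{\mathsf{Pa}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tv}[1]{\lvert #1\rvert}
\newcommand{\hide}{\mathbin{\downarrow}}
\newcommand{\dem}{\mathrel{\triangleright}}
\newcommand{\lto}{\multimap}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\true}{\mathtt{t}}
\newcommand{\false}{\mathtt{f}}
\newcommand{\sample}[1]{\mathtt{sample}_{#1}}
\newcommand{\cond}[1]{\mathtt{c}\tup{#1}}
\newcommand{\obs}[2]{\mathtt{obs}(#1=#2)}
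\newcommand{\der}{\mathtt{der}\,}
\newcommand{\letin}[3]{\mathtt{let}\ #1=#2\ \mathtt{in}\ #3}
\newcommand{\letp}[3]{\mathtt{letp}\ \tup{#1}=#2\ \mathtt{in}\ #3}
\newcommand{\sub}[2]{\{#1\leftarrow #2\}}
\newcommand{\rn}[1]{\textnormal{\textsc{#1}}}
\newcommand{\irule}[3]{\dfrac{#2}{#3}\,\rn{#1}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\slist}{\mathsf{S}}
\newcommand{\ectx}{\mathsf{E}}

\title{Higher-Order Bayesian Networks, in Three Truth Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faggian, Pautasso and Vanoni showed that a \emph{higher-order} probabilistic
program of ground type defines a Bayesian network, and that its factor semantics
can be computed \emph{compositionally}, along its intersection type derivation.
Their proof builds a flow graph on the derivation and follows its paths through
normalization. We prove both results, for the full calculus with evidence, with
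no flow graph and no rewriting. We read types as \emph{truth values} in
$\{0,1,\infty\}$, a matrix known from relevance logic, and check one inequality
for each typing rule. Compositionality and the acyclicity of the network then
follow from a single lemma.
\end{abstract}

\section{Introduction}

This paper gives a short proof of a basic result on exact inference for
higher-order probabilistic programs. A Bayesian network~\cite{Pearl} presents a
joint distribution as a product of small tables, called \emph{factors}. Exact
inference avoids building the whole product by summing out each variable as soon
as it is no longer needed.

\paragraph{Programs as Networks.}
Faggian, Pautasso and Vanoni~\cite{FPV} extend this method to an untyped
call-by-push-value $\lambda$-calculus. They use non-idempotent intersection
types whose atoms are \emph{names} of random variables. Each probabilistic axiom
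of a type derivation carries a table. The semantics of the derivation is the
product of these tables, marginalized to the names of its conclusion. Their main
theorem \cite[Thm.~6.9]{FPV} says that, at ground type, the same factor is
obtained rule by rule, summing out each name when it leaves the judgment. Its
companion \cite[Sect.~7.1]{FPV} says that the tables of a closed program form a
Bayesian network.

\paragraph{The Known Proof.}
The difficulty is to show that a name which leaves the judgment does not turn up
elsewhere, and that the dependencies between names have no cycle. The proof
in~\cite{FPV} defines a directed graph on all occurrences of atoms in a
derivation, in the style of the geometry of interaction. It shows that
substitution and reduction preserve the paths and cycles of this graph, that
typed terms normalize, and that normal forms are first-order and have acyclic
graphs. It then shows that the occurrences of each sampled name form a tree.

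\paragraph{This Paper.}
We replace all of these steps by a truth table.
\begin{itemize}
\item \emph{One invariant.} We give each judgment a value in $\{0,1,\infty\}$.
In every non-probabilistic rule, the value of the conclusion is at least the
product of the values of the premises (Lemma~\ref{lem:sound}). This gives a
criterion for a set of names to be absent from a derivation
(Lemma~\ref{lem:squeeze}).
\item \emph{Compositionality.} Applied to a single name, the criterion gives the
main theorem (Theorem~\ref{thm:comp}).
\item \emph{Bayesian networks.} Applied to the names that are never sampled, and
to the names on a cycle, it gives the network (Theorem~\ref{thm:BN}).
\end{itemize}
The proofs are in Sections~\ref{sec:sem} and~\ref{sec:three}. They use the
definitions of~\cite{FPV} and none of its results. For completeness, the
Appendix shows that rewriting compiles a program into a first-order term with
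the same network. The main text does not depend on it.

\section{About Names and Truth Values, Informally}\label{sec:informal}

\paragraph{Why Plain Induction Fails.}
Write $\cond{y}$ for a coin whose bias depends on $y$, and consider
\[
\vdash\ \letin{x}{(\letin{z}{\sample d}{\cond z})}{\lambda y.\cond y}
\ :\ Z\lto W .
\]
Name the three coins $Z$, $X$, $W$ from left to right, with tables
$\phi^Z,\phi^X,\phi^W$. Nothing prevents us from giving the type $Z$ to $y$ as
well. The product of the tables, with $X$ summed out, is $\phi^Z\odot\phi^W$.
The rule-by-rule computation sums out $Z$ at the inner \texttt{let}, and returns
$\phi^W$. So the theorem fails at higher types, although such types occur inside
derivations of ground type.

\paragraph{A Third Truth Value.}
The trouble comes from terms that mention a name without sampling it, such as
$\lambda y.y:Z\lto Z$. Intersection types record \emph{uses}, so a program of
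ground type must call such a function, and must find a $Z$ to pass to it. To
exploit this, declare $Z$ false and read types as formulas. Two truth values are
not enough: $Z\lto Z$ is true, and so is a type in which $Z$ does not occur. We
therefore split truth in two. The value $1$ means that $Z$ is absent, and the
value $\infty$ means true with $Z$ present. We will see that, if $Z$ is never
sampled, the value $\infty$ passes from premises to conclusions. Hence $Z$
cannot leave the judgment.

\section{Preliminaries on Types and Factors}\label{sec:prelim}

We recall the full system of~\cite{FPV}, including observations.

\subsection{The Calculus and the Type System}

\paragraph{Terms and Types.}
Let $b$ range over $\{\true,\false\}$, let $d$ range over distributions on this
set, and let $X,Y,Z$ range over a countable set of \emph{names}.
\[
\begin{array}{lrcl}
\textsc{Terms} & t,u &::=& v\mid\sample d\mid\cond{v_1,\dots,v_n}\mid\obs vb
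   \mid\lambda x.t\mid t\,v\mid\der v\\
 &&\mid& \letin xut\mid\letp{x,y}{v}{t}\\
\textsc{Values} & v,w &::=& x\mid\tup{v,w}\mid{!t}\mid b\\[3pt]
\textsc{Atoms} & \mathcal X &::=& X\mid X^{\true}\mid X^{\false}\\
\textsc{Ground Types} & K,L &::=& \mathcal X\mid K\otimes L\\
\textsc{Positive Types} & P &::=& L\mid[A_1,\dots,A_n]\qquad(n\ge0)\\
\textsc{Types} & A &::=& P\mid P\lto A
\end{array}
\]
Here $\cond{v_1,\dots,v_n}$ abbreviates a \texttt{case} expression, which has a
distribution $d_{b_1\dots b_n}$ for each tuple of booleans and samples from the
one selected by its arguments. Square brackets denote multisets. The atoms $X$,
$X^\true$, $X^\false$ all have name $X$; the last two record an observation. We
write $\Nm(\cdot)$ for the set of names occurring in a type, context, judgment
or derivation.

A context maps variables to positive types, almost all of them to $[\,]$. We
write $\Lambda$ for a context of ground types, $\Gamma,\Delta$ for contexts of
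multisets, and $\uplus$ for pointwise multiset union. The rules are in
Fig.~\ref{fig:rules}.

\begin{figure}[t]
\small
\begin{gather*}
\irule{sample}{X\notin\Nm(\Lambda)}{\Lambda\vdash\sample d:\mathcal X}
\qquad
\irule{cond}{X\notin\Nm(\Lambda)\qquad\Lambda(y_i)=\mathcal Y_i\ \ (1\le i\le n)}
  {\Lambda\vdash\cond{y_1,\dots,y_n}:\mathcal X}
\\[7pt]
\irule{var}{}{\Lambda,x:P\vdash x:P}
\qquad
\irule{obs}{}{\Lambda,x:X^b\vdash\obs xb:X^b}
\qquad
\irule{pair}{\Lambda\vdash v:L_1\quad\Lambda\vdash w:L_2}
  {\Lambda\vdash\tup{v,w}:L_1\otimes L_2}
\\[7pt]
\irule{let}{\Lambda,\Gamma_1\vdash u:P\quad\Lambda,\Gamma_2,x:P\vdash t:A}
  {\Lambda,\Gamma_1\uplus\Gamma_2\vdash\letin xut:A}
\qquad
\irule{letp}{\Lambda\vdash v:L_1\otimes L_2\quad
   \Lambda,\Gamma,x:L_1,y:L_2\vdash t:A}
  {\Lambda,\Gamma\vdash\letp{x,y}{v}{t}:A}
\\[7pt]
\irule{abs}{\Lambda,\Gamma,x:P\vdash t:A}{\Lambda,\Gamma\vdash\lambda x.t:P\lto A}
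\qquad
\irule{app}{\Lambda,\Gamma_1\vdash t:P\lto A\quad\Lambda,\Gamma_2\vdash v:P}
  {\Lambda,\Gamma_1\uplus\Gamma_2\vdash t\,v:A}
\\[7pt]
\irule{bang}{(\Lambda,\Gamma_i\vdash t:A_i)_{i=1}^n}
  {\Lambda,\biguplus_i\Gamma_i\vdash{!t}:[A_1,\dots,A_n]}
\qquad
\irule{der}{\Lambda,\Gamma\vdash v:[A]}{\Lambda,\Gamma\vdash\der v:A}
\end{gather*}
\caption{The type system of \cite{FPV}. The atoms $\mathcal X$ and
$\mathcal Y_i$ have names $X$ and $Y_i$.}
\label{fig:rules}
\end{figure}

\paragraph{Derivations.}
We write $\pi\dem J$ when $\pi$ is a derivation of the judgment $J$. The rules
\rn{sample} and \rn{cond} are the \emph{probabilistic axioms}, and $X$ is their
\emph{main name}. The set of main names of $\pi$ is $\Main(\pi)$. As
in~\cite{FPV}, distinct probabilistic axioms of a derivation must have distinct
main names, and each name occurs in only one of its three forms. Two facts can
be read off the rules.
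\begin{itemize}
\item[(F1)] Every rule passes the ground context of its conclusion to all its
premises. So if $\pi\dem\Lambda\vdash t:L$, the side conditions give
$\Main(\pi)\cap\Nm(\Lambda)=\emptyset$.
\item[(F2)] A value of ground type is typed by \rn{var} and \rn{pair} alone. So
the names of its type occur in its context, and this context is ground.
\end{itemize}

\subsection{Factors and Bayesian Networks}

Given a derivation, let $\Val(X)=\{b\}$ if $X^b$ occurs in it, and
$\Val(X)=\{\true,\false\}$ otherwise. A \emph{factor} $\phi$ over a finite set
of names $\Nm(\phi)$ is a function
$\prod_{X\in\Nm(\phi)}\Val(X)\to\mathbb R_{\ge0}$. The product $\phi\odot\psi$
is the pointwise product, a factor over $\Nm(\phi)\cup\Nm(\psi)$. The empty
product is the constant $1$ over $\emptyset$. For
$\mathbb W\subseteq\Nm(\psi)$, summing over the values of the names in
$\mathbb W$ gives a factor $\sum_{\mathbb W}\psi$ over $\Nm(\psi)-\mathbb W$. By
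distributivity of the reals,
\begin{equation}\label{eq:distr}
\phi\odot\sum_{\mathbb W}\psi=\sum_{\mathbb W}(\phi\odot\psi)
\qquad\text{if }\mathbb W\cap\Nm(\phi)=\emptyset .
\end{equation}
For a judgment $J$, we abbreviate $\sum_{\Nm(\phi)-\Nm(J)}\phi$ to
$\phi\hide J$.

A \emph{Bayesian network} $\mathcal B$ is a finite directed acyclic graph on
names, with a conditional probability table for each vertex given its parents.
Its joint distribution $\sem{\mathcal B}$ is the product of the tables.

\section{The Semantics of Type Derivations}\label{sec:sem}

\paragraph{The Factor of an Axiom.}
The main name $X$ of a \rn{cond} axiom has the \emph{parents}
$\Pa(X)=\{Y_1,\dots,Y_n\}$; the $Y_i$ need not be distinct. The \emph{table} of
$X$ sends a boolean assignment $\mathbf z$ on $\{X\}\cup\Pa(X)$ to
$d_{\mathbf z(Y_1)\dots\mathbf z(Y_n)}(\mathbf z(X))$. A \rn{sample} axiom is
the case $n=0$. The factor $\phi^X$ is the restriction of the table to the value
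sets $\Val$, that is, to the rows that agree with the observations.

\begin{definition}[Global Semantics]
For $\pi\dem J$, let $\Phi_\pi=\bigodot_{X\in\Main(\pi)}\phi^X$ and
$\sem\pi=\Phi_\pi\hide J$.
\end{definition}

\begin{definition}[Inductive Interpretation]
Let $\pi\dem J$. If $\pi$ is a probabilistic axiom with main name $X$, let
$\psi_\pi=\phi^X$. Otherwise let
$\psi_\pi=(\psi_{\pi_1}\odot\dots\odot\psi_{\pi_n})\hide J$, where
$\pi_1,\dots,\pi_n$ ($n\ge0$) derive the premises of the last rule.
\end{definition}

This is the factor $\psi$ in the decorated judgment $J\diamond\psi$
of~\cite{FPV}. There a sum is displayed only for \rn{let} and \rn{app}. In the
other rules there is nothing to sum out, since every name of a premise occurs in
the conclusion (for \rn{letp}, by (F2)).

\paragraph{Proving Compositionality.}
We need to know that a sub-derivation shares names with its surroundings only
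through its conclusion. This includes the well-formedness lemma
\cite[Lemma~6.6]{FPV}.

\begin{lemma}[Separation]\label{lem:sep}
Let $\rho\dem J$ be a sub-derivation of $\pi\dem\Lambda\vdash t:L$. A name that
occurs both in $\rho$ and in a judgment of $\pi$ outside $\rho$ occurs in $J$.
\end{lemma}

We prove the lemma in Section~\ref{sec:three}. The theorem follows from it by
the usual calculation, as in~\cite{FPV}.

\begin{theorem}[Compositionality]\label{thm:comp}
Let $\pi\dem\Lambda\vdash t:L$. Then $\psi_\rho=\sem\rho$ for every
sub-derivation $\rho$ of $\pi$. In particular, $\psi_\pi=\sem\pi$.
\end{theorem}

\begin{proof}
By induction on $\rho\dem J$. For a probabilistic axiom both sides are $\phi^X$,
because $\Nm(\phi^X)\subseteq\Nm(J)$. Otherwise, let $\rho_i\dem J_i$ derive the
premises, and put $\mathbb W_i=\Nm(\Phi_{\rho_i})-\Nm(J_i)$. By
Lemma~\ref{lem:sep}, a name in $\mathbb W_i$ occurs neither in $J$ nor in
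$\rho_k$ for $k\ne i$. The induction hypothesis and~\eqref{eq:distr} give
\[
\bigodot_i\psi_{\rho_i}=\bigodot_i\sum_{\mathbb W_i}\Phi_{\rho_i}
=\sum_{\bigcup_i\mathbb W_i}\Phi_\rho .
\]
No name of $J$ has been summed out. So summing out the remaining names outside
$J$ gives $\psi_\rho=\Phi_\rho\hide J=\sem\rho$.
\end{proof}

\section{Truth Lies in the Middle}\label{sec:three}

\paragraph{Three Truth Values.}
Order $\{0,1,\infty\}$ as usual, and equip it with two operations (the row is
the left argument):
\[
\begin{array}{c|ccc}
\cdot&0&1&\infty\\\hline
0&0&0&0\\
1&0&1&\infty\\
\infty&0&\infty&\infty
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\lto&0&1&\infty\\\hline
0&\infty&\infty&\infty\\
1&0&1&\infty\\
\infty&0&0&\infty
\end{array}
\]
The first is ordinary multiplication with $0\cdot\infty=0$. It is associative,
commutative and monotone. The second gives the largest $c$ such that $ac\le b$,
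so that
\begin{equation}\label{eq:res}
ac\le b\iff c\le(a\lto b).
\end{equation}
In both tables, the entry $1$ appears only at the center.

\begin{definition}[Value of a Judgment]
Fix a set $\MM$ of names, which we call \emph{marked}. An atom has value $0$ if
its name is marked, and value $1$ otherwise. For types, contexts $\Sigma$ and
judgments, put
\begin{gather*}
\tv{K\otimes L}=\tv K\,\tv L,\qquad
\tv{[A_1,\dots,A_n]}=\prod_i\tv{A_i},\qquad
\tv{P\lto A}=\tv P\lto\tv A,\\
\tv\Sigma=\prod_x\tv{\Sigma(x)},\qquad
\tv{\Sigma\vdash t:A}=\tv\Sigma\lto\tv A .
\end{gather*}
\end{definition}

Since either operation returns $1$ exactly when both arguments are $1$,
\begin{equation}\label{eq:mid}
\tv J=1\iff\text{no marked name occurs in }J .
\end{equation}
A ground type or ground context has value $0$ if it contains a marked name, and
$1$ otherwise. Hence
\begin{equation}\label{eq:ground}
\tv{\Lambda\vdash t:L}=
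\begin{cases}
\infty&\text{if $\Lambda$ contains a marked name,}\\
0&\text{if $L$ contains a marked name and $\Lambda$ does not,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
This formula applies in particular to the probabilistic axioms. The next lemma
deals with all the other rules.

\begin{lemma}[Soundness]\label{lem:sound}
If a rule other than \rn{sample} and \rn{cond} has premises $J_1,\dots,J_n$
$(n\ge0)$ and conclusion $J$, then $\tv{J_1}\cdots\tv{J_n}\le\tv J$.
\end{lemma}

\begin{proof}
Let $J$ be $\Sigma\vdash s:B$, let $J_i$ be $\Sigma_i\vdash s_i:B_i$, and put
$j_i=\tv{J_i}$. By~\eqref{eq:res}, we know that $\tv{\Sigma_i}\,j_i\le\tv{B_i}$,
and we must show that $\tv\Sigma\,j_1\cdots j_n\le\tv B$. We use the letters of
Fig.~\ref{fig:rules}. If $\tv\Lambda=0$, then $\tv\Sigma=0$ and we are done.
Otherwise $\tv\Lambda=1$, and $\Lambda$ can be ignored. Write $g,g_i,p,a$ for
the values of $\Gamma,\Gamma_i,P,A$, and note that
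$\tv{\Gamma_1\uplus\Gamma_2}=g_1g_2$.
\begin{itemize}
\item \rn{var}, \rn{obs}: there is no premise, and $\tv\Sigma=\tv B$.
\item \rn{der}: $j_1=\tv J$, because $\tv{[A]}=\tv A$.
\item \rn{pair}, \rn{bang}: multiply the inequalities of the premises.
\item \rn{abs}: $g\,p\,j_1\le a$ gives $g\,j_1\le(p\lto a)$ by~\eqref{eq:res}.
\item \rn{app}: $(g_1j_1)(g_2j_2)\le(p\lto a)\,p\le a$.
\item \rn{let}: $(g_1j_1)\,g_2j_2\le p\,g_2j_2\le a$. The rule \rn{letp} is the
same, with $g_1=1$, $g_2=g$ and $p=\tv{L_1}\,\tv{L_2}$.\qedhere
\end{itemize}
\end{proof}

A \emph{partial derivation} is a tree of rules in which some leaves, called
\emph{hypotheses}, may be left without justification.

\begin{lemma}[Squeeze]\label{lem:squeeze}
Let $\tau$ be a partial derivation whose probabilistic axioms and hypotheses
have value at least $1$, and whose conclusion has value at most $1$. Then no
marked name occurs in $\tau$.
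\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sound} and induction from the leaves, every judgment of $\tau$
has value at least $1$. So the value of a premise of a rule is at most the
product of the values of all its premises, and hence at most the value of its
conclusion. By induction from the root, every judgment has value at most $1$.
All values are therefore $1$, and~\eqref{eq:mid} applies.
\end{proof}

\subsection{From Truth Values to Compositionality}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Let $X\notin\Nm(J)$, and mark $X$ alone. Then $\tv J=1$. By~\eqref{eq:ground},
every probabilistic axiom whose main name is not $X$ has value at least $1$.

If $X\notin\Main(\rho)$, then Lemma~\ref{lem:squeeze} applies to $\rho$, so $X$
does not occur in $\rho$.

If $X\in\Main(\rho)$, let $\tau$ be $\pi$ with $\rho$ replaced by the hypothesis
$J$. Main names are distinct, so no axiom of $\tau$ has main name $X$. By (F1)
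we have $X\notin\Nm(\Lambda)$, so by~\eqref{eq:ground} the conclusion of $\tau$
has value at most $1$. Lemma~\ref{lem:squeeze} applies to $\tau$, so $X$ does
not occur outside $\rho$.
\end{proof}

This completes the proof of Theorem~\ref{thm:comp}.

\subsection{From Truth Values to Bayesian Networks}

Let $\mathcal G_\pi$ be the graph on $\Nm(\pi)$ with an edge $Y\to X$ whenever
$X\in\Main(\pi)$ and $Y\in\Pa(X)$. This is the graph that \cite{FPV} obtains by
merging the vertices of the flow graph that carry the same name: the only flow
edges between different names are those inside \rn{cond} axioms.

\begin{proposition}[Acyclicity]\label{prop:dag}
Let $\pi\dem\Lambda\vdash t:L$. Then $\Nm(\pi)=\Main(\pi)\cup\Nm(\Lambda)$, and
$\mathcal G_\pi$ is acyclic.
\end{proposition}

\begin{proof}
Mark any set $\MM\subseteq\Nm(\pi)-\Nm(\Lambda)$ such that every main name in
$\MM$ has a parent in $\MM$. The parents of a main name occur in the context of
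its axiom. So by~\eqref{eq:ground} the probabilistic axioms have value at least
$1$, and the conclusion has value at most $1$. By Lemma~\ref{lem:squeeze}, $\MM$
is empty.

The set $\Nm(\pi)-(\Main(\pi)\cup\Nm(\Lambda))$ is of this kind, as it contains
no main name. The vertices of a directed cycle would also form such a set: they
are main names, so by (F1) they lie outside $\Nm(\Lambda)$.
\end{proof}

\begin{theorem}[Terms and Bayesian Networks]\label{thm:BN}
Let $\pi\dem{}\vdash t:L$. The graph $\mathcal G_\pi$ and the tables of the main
names form a Bayesian network $\mathcal B_\pi$, and
\[
\psi_\pi=\sem\pi=\sum_{\Nm(\pi)-\Nm(L)}\sem{\mathcal B_\pi},
\]
where $\sem{\mathcal B_\pi}$ is restricted to the assignments that agree with
the observations in $\pi$, if there are any. Conversely, every nonempty Bayesian
network on boolean variables is of the form $\mathcal B_\pi$.
\end{theorem}

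\begin{proof}
By Proposition~\ref{prop:dag}, the graph is acyclic and every vertex is a main
name, which has exactly one table. So $\mathcal B_\pi$ is a Bayesian network.
The restriction of $\sem{\mathcal B_\pi}$ is $\Phi_\pi$, and the equalities are
Theorem~\ref{thm:comp} and the definition of $\sem\pi$.

Conversely, list the vertices of a network as $X_1,\dots,X_n$, parents first.
Let $c_i$ be the \texttt{sample} or \texttt{case} expression with the table of
$X_i$, using the variable $x_k$ for a parent $X_k$. Give $c_i$ the main name
$X_i$ in $\letin{x_1}{c_1}{\cdots\ \letin{x_n}{c_n}{\tup{x_1,\dots,x_n}}}$.
\end{proof}

\begin{remark}[Beyond Ground Types]\label{rem:positive}
For separation and acyclicity, we needed the conclusion of $\pi$ only to have
value at most $1$ when all marked names are main. The operation $\lto$ is
antitone on the left and monotone on the right. So it suffices that main names
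occur only positively in the conclusion, where the sign changes to the left of
$\vdash$ and of $\lto$. Theorem~\ref{thm:comp} thus holds for all such
derivations, of any type. In the counterexample of Section~\ref{sec:informal},
the main name $Z$ occurs negatively.
\end{remark}

\section{Related Work}

The calculus, the type system, the semantics, and the statements of
Theorems~\ref{thm:comp} and~\ref{thm:BN} are due to Faggian, Pautasso and
Vanoni~\cite{FPV}. They also point out the analogy with jointrees. Indeed,
Lemma~\ref{lem:sep} is a running intersection property, and the step from it to
Theorem~\ref{thm:comp} is the classical argument for local
computation~\cite{LS,SS}. Our contribution is the proof of Lemma~\ref{lem:sep}
and Proposition~\ref{prop:dag}. Apart from~\cite{FPV}, we know of no earlier
proof of these properties for the higher-order system.

Ehrhard, Faggian and Pagani~\cite{EFP} brought factor computations to
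multiplicative linear logic. Di Guardia, Ehrhard, Evrard and
Faggian~\cite{DEEF} adopt the semantics of~\cite{FPV} for multiplicative
proof-nets with probabilistic boxes, and a quantum version appears
in~\cite{DEF}. The compositionality theorem of~\cite{DEEF} concerns
decompositions of a graph, which are more flexible than those of a derivation
and which we do not treat. Its nets have no exponentials. The positivity
condition of Remark~\ref{rem:positive} is the counterpart of the one in their
definition of Bayesian proof-nets.

The tables of Section~\ref{sec:three} are not new. They are the fusion and
implication of Soboci\'nski's three-valued logic~\cite{Sob}, also known as the
three-element Sugihara matrix; Parks~\cite{Parks} relates this logic to
R-mingle. The use of a finite matrix to show that two formulas must share a
variable goes back to Belnap~\cite{Belnap}, and Avron~\cite{Avron} studies
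variable sharing for the purely intensional connectives in the presence of
mingle. Lemma~\ref{lem:squeeze} is an argument of this kind, applied to all the
judgments of a derivation at once.

\section{Conclusions}

Compositionality and the existence of the underlying network both follow from
the soundness of the typing rules in a three-element model. The argument never
inspects a term. It works because ground assumptions, which may be discarded,
have value at most $1$, while the assumptions that can have value $\infty$ must
be used. Separation and acyclicity therefore persist under any additional rules
that satisfy (F1) and Lemma~\ref{lem:sound}.

\appendix

\section{Complements: Compiling by Rewriting}

The network of a program can also be reached by reduction
\cite[Thm.~4.6]{FPV}. We include a proof, although nothing above uses this fact.
It is the standard counting argument for non-idempotent
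types~\cite{dC,BKRV,FPV}, with Lemma~\ref{lem:squeeze} taking care of the side
conditions on names.

\paragraph{Reduction.}
Substitution lists and evaluation contexts are given by
\begin{align*}
\slist&::=\square\mid\letin xu\slist\mid\letp{x,y}{v}{\slist},\\
\ectx&::=\square\mid\ectx\,v\mid\letin x\ectx t\mid\letin xu\ectx
  \mid\letp{x,y}{v}{\ectx}.
\end{align*}
We write $\slist(t)$ for $\slist$ with $t$ in the hole. Reduction $\to$ is the
closure under evaluation contexts of the following rules, with bound variables
renamed apart:
\begin{align*}
\slist(\lambda x.t)\,v&\mapsto\slist(t\sub xv), &
\letin x{\slist(v)}t&\mapsto\slist(t\sub xv),\\
\der{!t}&\mapsto t, &
\letp{x,y}{\tup{v,w}}{t}&\mapsto t\sub xv\sub yw .
\end{align*}
A term is \emph{low-level} if it contains no abstraction, application, $!$ or
\texttt{der}. The last clause for $\ectx$ is not listed in~\cite{FPV}. It is
needed for open terms such as $\letp{x,y}{z}{\der{!x}}$. For closed terms, the
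proof below also works without it.

\begin{theorem}[Compilation]
Let $\pi\dem\Lambda\vdash t:L$.
\begin{enumerate}
\item If $t\to u$, there is $\pi'\dem\Lambda\vdash u:L$ with the same main
names, tables and factors $\phi^X$. In particular, $\sem{\pi'}=\sem\pi$.
\item Every maximal reduction sequence from $t$ is finite and ends in a
low-level term.
\end{enumerate}
\end{theorem}

\begin{proof}
The \emph{weight} of a derivation is its number of \rn{let}, \rn{letp}, \rn{app}
and \rn{der} rules. At first we ignore the side conditions
$X\notin\Nm(\Lambda)$, so that derivations can be weakened by ground
assumptions.

\emph{Substitution.} From $\sigma\dem\Lambda',\Gamma\vdash v:P$ and
$\rho\dem\Lambda',\Delta,x:P\vdash s:A$ we build a derivation of
$\Lambda',\Gamma\uplus\Delta\vdash s\sub xv:A$. Substitute $v$ for $x$ in the
terms of $\rho$, and repair the tree as follows.
\begin{itemize}
\item If $P$ is ground, then by (F2) $\Gamma$ is empty, and $\sigma$ has weight
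$0$ and no probabilistic axiom. Erase $x$ from the contexts, and replace each
\rn{var} axiom for $x$ by a weakening of $\sigma$. If $x$ is an argument of a
\rn{cond} or \rn{obs} axiom, then $P$ is an atom and $v$ is a variable of that
type. So the axiom remains valid, and its table, if it has one, is unchanged.
\item If $P$ is a multiset, it is the union of the types $P_1,\dots,P_k$ of the
\rn{var} axioms for $x$ in $\rho$. The last rule of $\sigma$ is \rn{var} or
\rn{bang}. Dividing its multiset, and its premises if any, gives
$\sigma_i\dem\Lambda',\Gamma_i\vdash v:P_i$ with $\biguplus_i\Gamma_i=\Gamma$.
Replace the $i$-th axiom by a weakening of $\sigma_i$, and its contribution
$x:P_i$ to the contexts below it by $\Gamma_i$.
\end{itemize}
In both cases the weights add up, and each probabilistic axiom of $\sigma$ and
$\rho$ is kept exactly once.

\emph{One step.} A redex in an evaluation context is typed by exactly one
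sub-derivation. For $\der{!s}$, delete the rules \rn{der} and \rn{bang}. For a
\texttt{letp} redex, delete \rn{letp} and \rn{pair}, and substitute twice. In
the other two cases, the first premise types a term $\slist(s)$. Its derivation
consists of a derivation of $s$, with the same type, followed by one \rn{let} or
\rn{letp} rule for each item of $\slist$. Take this derivation of $s$, without
its final \rn{abs} rule if $s$ is an abstraction. Combine it by substitution
with the derivation of the second premise, weakened by the ground variables that
$\slist$ binds. Then reapply the rules for $\slist$. In every case we obtain a
tree $\pi'$ with the same probabilistic axioms, up to their contexts and
argument variables, and the weight drops by one.

\emph{Side conditions.} Suppose that the axiom of $\pi'$ with main name $X$ has
$X$ in its context, and mark $X$ alone. By~\eqref{eq:ground}, all probabilistic
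axioms of $\pi'$ have value at least $1$. By (F1) for $\pi$, the conclusion has
value at most $1$. Lemma~\ref{lem:squeeze}, whose proof does not use the side
conditions, says that $X$ does not occur in $\pi'$. This is absurd, so $\pi'$ is
a derivation. We have proved (1) and termination.

\emph{Normal forms.} Let $s$ be normal, with $\Lambda'\vdash s:A$ in a ground
context. We show by induction on the derivation that
\begin{itemize}
\item[(a)] if $A$ is an arrow, then $s$ has the form $\slist(\lambda x.s')$;
\item[(b)] if $A$ is a multiset or a tensor, then $s$ has the form $\slist(v)$;
\item[(c)] if $A$ is ground, then $s$ is low-level.
\end{itemize}
The axioms, \rn{abs} and \rn{bang} are immediate, and \rn{pair} follows from
(F2). The last rule is not \rn{app}, since (a) would give a redex. It is not
\rn{der}, since a value of type $[A]$ in a ground context has the form $!s'$. If
$s$ is $\letin x{s_1}{s_2}$, then the type of $s_1$ is an atom, since otherwise
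(b) would give a redex. So $s_2$ also has a ground context, and the induction
hypothesis for $s_1$ and $s_2$ gives the claims. For \rn{letp}, apply the
induction hypothesis to the body and (F2) to the value. This last case does not
arise if we start from a closed term: the contexts met in the induction then
contain only atoms, so the value would be a pair and $s$ a redex. Now (c)
gives~(2).
\end{proof}

\end{document}
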